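\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Seifert surfaces with minimal crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the crossing number of several families of Seifert surfaces, using a lower bound in terms of the total degree of the HOMFLY polynomial. These families include surfaces of all positive two-bridge knots, and of Whitehead doubles of adequate knots with arbitrary writhe. In addition, we show that the crossing number is at least twice the Seifert genus, and that an alternating knot attains this bound precisely if it is fibred.
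\end{abstract}

\maketitle

\section{Introduction}

It has been known since Fox's time that every Seifert surface $\Sigma$ can be laid flat, with the same side facing up everywhere, at the price of letting some of its bands cross~\cite{Fox}. Baader, J\"org and Villar recently began the study of the least number $c(\Sigma)$ of band crossings that this requires~\cite{BJV}. They found two lower bounds, one from the smooth 4-genus and one from the Jones polynomial. The two are complementary: the first is sharp for positive braid knots, the second for positive twist knots. In between there is a gap. For a positive alternating knot $K$ with crossing number $\crn(K)$ and Seifert genus $g(K)$, they obtain
\begin{equation}\label{eq:gap}
\tfrac12\bigl(\crn(K)+g(K)\bigr)\leq c(\Sigma)\leq\tfrac12\bigl(\crn(K)+2g(K)-1\bigr).
\end{equation}
Whitehead doubles pose another challenge. Their surfaces are treated in~\cite{BJV} by means of a theorem of Kalfagianni and Lee~\cite{KL}, which needs an untwisted double of an adequate diagram of writhe zero. The case without this condition is left open there.

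In this note, we show that a single inequality applies to both problems. Let $\|P_L\|$ be the maximum of $|i|+j$ over all monomials $v^iz^j$ of the HOMFLY polynomial of a link $L$. For a knot diagram $D$ and $k\in\Z$, let $A(D,k)$ be the blackboard-framed annulus along $D$ with $k$ additional full twists. A twist counts as positive if it adds positive crossings to the boundary. Plumbing a Hopf band of sign $\varepsilon=\pm1$ across $A(D,k)$ gives a surface $W(D,k,\varepsilon)$, whose boundary is a Whitehead double. This double is untwisted if $k$ is the writhe of $D$.

\begin{theorem}\label{thm:homfly}
Every Seifert surface $\Sigma$ of a link $L$ satisfies
\[ \|P_L\|\leq 2c(\Sigma). \]
Equality holds if $\Sigma$ or its mirror image is one of the following surfaces:
\begin{itemize}
\item the Seifert surface of a reduced, positive, special alternating diagram of a knot $K$, such that every edge of the Seifert graph lies in a perfect matching; then $c(\Sigma)=\frac12(\crn(K)+2g(K)-1)$;
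\item $W(D,k,\varepsilon)$, for an adequate diagram $D$ of a non-trivial knot $K$ and $\varepsilon k\geq0$; then $c(\Sigma)=\crn(K)+|k|+1$.
\end{itemize}
\end{theorem}

The first item closes the gap in~\eqref{eq:gap} for all positive two-bridge knots, among others. The second covers every adequate knot and every twisting, with at least one of the two clasps. For the other clasp, we find $c(\Sigma)$ up to an error of one. We do not close the gap in~\eqref{eq:gap} for all positive alternating knots; see Question~\ref{q:all}.

The inequality in Theorem~\ref{thm:homfly} implies the Jones polynomial bound of~\cite{BJV}. Their 4-genus bound can be improved as well. Recall that Cromwell's homogeneous knots~\cite{Cr} include all alternating and all positive knots.

\begin{theorem}\label{thm:genus}
Every Seifert surface $\Sigma$ of a knot $K$ satisfies $c(\Sigma)\geq2g(K)$. If $K$ is homogeneous, then
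\[ c(\Sigma)=2g(K)\quad\Longleftrightarrow\quad \Sigma\text{ is a fibre surface}. \]
The implication from left to right holds for all knots.
\end{theorem}

In particular, the knot $6_2$ has no Seifert surface with three band crossings, contrary to a remark in~\cite[Section~3]{BJV}.

The proof of Theorem~\ref{thm:homfly} rests on a skein estimate in the tradition of Morton~\cite{Mo}, which takes into account the small Seifert circle at the centre of each band crossing. The next section contains this estimate and a construction of flat surfaces. The third section contains the proofs of both theorems, as well as a lower bound for all positive special alternating diagrams (Proposition~\ref{prop:nu}). In the last section, we determine the 22 entries left open in the table of~\cite{BJV}, and describe the cases that our method does not reach.

\section{Band crossings and Seifert circles}

Seifert surfaces are compact, connected and oriented. Following~\cite{BJV}, a surface $\Sigma\subset\R^3$ is in \emph{regular position} if its projection to the horizontal plane is an immersion, which is injective away from finitely many disjoint squares where two bands cross. Each such \emph{band crossing} has two preimages in $\Sigma$, the \emph{upper} and the \emph{lower square}. The crossing number $c(\Sigma)$ is the minimal number of band crossings among all regular positions of surfaces isotopic to $\Sigma$. We may assume that the projection preserves orientation, so that $\Sigma$ lies to the left of its boundary.

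We normalize the HOMFLY polynomial by $P=1$ for the unknot and
\begin{equation}\label{eq:skein}
P_+=v^2P_-+vzP_0,\qquad\text{equivalently}\qquad P_-=v^{-2}P_+-v^{-1}zP_0 .
\end{equation}
Write $\deg P$ for the maximum of $i+j$ over the monomials $v^iz^j$ of $P$. The polynomial of an unlink is a power of $\delta=(v^{-1}-v)z^{-1}$, so it has degree zero. Taking the mirror image replaces $P(v,z)$ by $P(v^{-1},-z)$.

Every crossing of an oriented diagram $D$ lies between two Seifert circles. It is to the right of one of them, which we call its \emph{tail}, and to the left of the other, its \emph{head}. The crossing is positive if and only if the strand that arrives along the tail passes over. We call a Seifert circle \emph{free} if it is not the head of any crossing. Note that each crossing touches at most one free circle. Let $c(D)$ and $c_+(D)$ denote the number of all crossings and of positive crossings, respectively.

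\begin{lemma}\label{lem:skein}
Let $\mathcal S$ be a set of free Seifert circles of a link diagram $D$, and let $f(D)$ be the number of circles in $\mathcal S$ that touch a positive crossing. Then
\[ \deg P_D\leq 2\bigl(c_+(D)-f(D)\bigr). \]
\end{lemma}

\begin{proof}
Switching or smoothing a crossing does not change the Seifert circles, and free circles remain free. We may therefore keep $\mathcal S$ fixed. Put $\beta=c_+-f$, and note that $\beta\geq0$. We use induction on the number of crossings, the case of no crossings being clear.

Let $D_+,D_-,D_0$ be a skein triple in which $D_\pm$ have the same projection as $D$. By induction, the claim holds for $D_0$. We have $\beta(D_0)=\beta(D_-)$. Moreover, $\beta(D_+)=\beta(D_-)+1$, unless the crossing in question is the only positive crossing of $D_+$ at some circle of $\mathcal S$, in which case $\beta(D_+)=\beta(D_-)$. Hence~\eqref{eq:skein} shows:
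\begin{enumerate}
\item[(a)] if the claim holds for $D_+$, then it holds for $D_-$;
\item[(b)] if the claim holds for $D_-$ and $\beta(D_+)=\beta(D_-)+1$, then it holds for $D_+$.
\end{enumerate}
Suppose we can find a diagram $D^*$ of an unlink, with the same projection as $D$, in which every circle of $\mathcal S$ that touches a crossing touches a positive one. The claim holds for $D^*$, because $\deg P_{D^*}=0\leq2\beta(D^*)$. Switch the negative crossings of $D^*$ one at a time. By~(b), the claim holds for the resulting positive diagram. By~(a), it then holds for $D$.

To find $D^*$, start with a descending diagram. That is, order the components, traverse each of them from a base point, and pass over at each crossing that is met for the first time. Let $S\in\mathcal S$ touch at least two crossings, and consider the first moment at which the traversal meets one of them, say $p$. If we arrive along $S$, which is the tail of $p$, then $p$ is positive. Otherwise, we arrive along the head of $p$ and continue along $S$, towards the next crossing $p'\neq p$ of $S$. The base point of the current component does not lie on this arc, or else $p'$ would have been met before $p$. So we reach $p'$ for the first time, along its tail, and $p'$ is positive.

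Finally, if $S\in\mathcal S$ touches exactly one crossing, then that crossing is nugatory. We make it positive. This affects neither the link type nor the other circles of $\mathcal S$.
\end{proof}

Next, we turn to upper bounds. Part (1) of the following lemma is a variant of \cite[Proposition~1]{BJV}, and we follow the construction given there. Part (2) extends their treatment of positive braids.

\begin{lemma}\label{lem:flat}
Let $D$ be a connected diagram with $s$ Seifert circles. Let $\Sigma_D$ be the surface given by Seifert's algorithm, with all discs hanging below the projection sphere.
\begin{enumerate}
\item If $h$ Seifert circles are heads, then $c(\Sigma_D)\leq c(D)-h$.
\item If the Seifert graph of $D$ becomes a tree upon identifying parallel edges, then $c(\Sigma_D)\leq c(D)-s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Part (1).} On each Seifert circle, choose a short \emph{gap} that contains no foot of a band. Pushing in from the gap, shrink each disc to a thin strip along the rest of its circle. Then tilt each strip into the projection sphere, to the left of its circle.

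The half-twisted band at a crossing can now be laid flat. It leaves the right edge of the strip of its tail, passes over the strip of its head, and makes a U-turn in order to join the right edge of the latter. The U-turn absorbs the half twist, and its direction is determined by the sign of the crossing. So we have a regular position with $c(D)$ band crossings, each located next to a foot on a head.

For every head, select one band of which it is the head. Choose the gap next to the foot of this band, on the side where the band passes. The selected band then runs through the gap, which saves one band crossing.

{\em Part (2).} Let $S$ be a head, and group the crossings with head $S$ according to their tails. Since the Seifert graph is a tree with multiple edges, different groups belong to different connected pieces of the diagram on the left of $S$. These pieces can be separated from each other by disjoint chords that lie to the left of $S$ and avoid the diagram.

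Surgery along the chords splits $S$ into several circles, each of which is the head of one group. The disc of $S$ is the union of the discs of these circles and of untwisted bands, one across each chord. The untwisted bands lie to the right of both circles that they join, so they are flat and cause no band crossings in the construction of part (1). After treating all heads in this way, there is one head for each of the $s-1$ edges of the tree. Now apply that construction.
\end{proof}

If $D$ is special, that is, if each Seifert circle has crossings on one side only, then $\Sigma_D$ is a checkerboard surface. In this case, the heads and the tails are the two colour classes of the Seifert graph. Turning the diagram over exchanges them. So if the classes have $s_1$ and $s_2$ elements, we recover the bound
\begin{equation}\label{eq:upper}
c(\Sigma_D)\leq c(D)-\max(s_1,s_2)
\end{equation}
of~\cite{BJV}, which implies the right-hand inequality in~\eqref{eq:gap}.

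\section{Proofs of main theorems}

Before beginning with the proofs, we recall what is known about the HOMFLY polynomial of a positive special alternating diagram $D$. Let $\Gamma$ be its Seifert graph, a connected plane bipartite graph with $c=c(D)$ edges and $s$ vertices. The \emph{root polytope} $Q\subset\R^s$ is the convex hull of the vectors $e_u+e_w$, where $uw$ runs through the edges of $\Gamma$. It has dimension $s-2$. By work of K\'alm\'an--Murakami~\cite{KM} and K\'alm\'an--Postnikov~\cite{KP}, the coefficient of $z^{c-s+1}$ in $P_D$ equals
\begin{equation}\label{eq:top}
v^{c-s+1}\,h^*(v^2),
\end{equation}
where $h^*$ is the Ehrhart $h^*$-polynomial of $Q$.

Consider positive real weights on the edges of $\Gamma$ such that the weights at each vertex sum to an integer. Let $\nu(\Gamma)$ be the least possible total weight. Equivalently, $\nu(\Gamma)$ is the least positive integer $t$ such that the relative interior of $tQ$ contains a lattice point. By Ehrhart reciprocity~\cite[Chapter~4]{BR}, the degree of $h^*$ is $s-1-\nu(\Gamma)$. Hence~\eqref{eq:top} gives a monomial of $P_D$ with
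\begin{equation}\label{eq:nu}
i+j=2(c-s+1)+2\bigl(s-1-\nu(\Gamma)\bigr)=2\bigl(c-\nu(\Gamma)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:homfly}]
We prove the inequality first, and then treat the two families.\smallskip

{\em The inequality.} Let $\Sigma$ be in regular position with $n$ band crossings, and let $D$ be the resulting diagram of $\partial\Sigma$. Each band crossing contributes four crossings to $D$, two positive and two negative, so $c_+(D)=2n$. These four crossings are the corners of a square. Since $\Sigma$ lies to the left of its boundary, all sides of this square are oriented counterclockwise. So the square is a Seifert circle of $D$. Its interior is empty, so it is free. Applying Lemma~\ref{lem:skein} to these $n$ circles gives
\[ \deg P_L\leq2(2n-n)=2n. \]
The same argument for the mirror image bounds $-i+j$. Thus $\|P_L\|\leq2c(\Sigma)$.\smallskip

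{\em Positive alternating knots.} Suppose that every edge of $\Gamma$ lies in a perfect matching. Then $s_1=s_2=s/2$. The average of all perfect matchings is a positive weighting with sum $1$ at each vertex, so $\nu(\Gamma)\leq s/2$. By~\eqref{eq:nu}, the inequality just proved, and~\eqref{eq:upper},
\[ c-\tfrac s2\leq\tfrac12\|P_K\|\leq c(\Sigma_D)\leq c-\tfrac s2 . \]
For a reduced alternating diagram, we have $c=\crn(K)$ and $c-s=2g(K)-1$; see~\cite{Th,Cr}. This gives the stated value.\smallskip

{\em Whitehead doubles.} Let $D$ be an adequate diagram of $K$ with $c$ crossings, so that $c=\crn(K)$ by~\cite{Th}. We begin with the upper bound
\begin{equation}\label{eq:Wupper}
c\bigl(W(D,k,\varepsilon)\bigr)\leq c+|k|+1,
\end{equation}
which holds for both signs $\varepsilon$. Thicken $D$, and realize the $|k|$ twists by kinks. This puts $A(D,k)$ in regular position with $c+|k|$ band crossings. On a short segment without crossings, choose two points on opposite edges, one further along than the other. Join them by a flat S-shaped band that passes over the segment once, between the two points. The core of this band closes up, along a transverse arc of the annulus, to a curve with one crossing. So we have plumbed a Hopf band, whose sign depends on which point comes first. This proves~\eqref{eq:Wupper}.

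For the lower bound, we use two results on the regular isotopy Kauffman polynomial $\Lambda_D(a,z)$, normalized to be $1$ on a round circle. The first is due to Thistlethwaite~\cite[Theorem~1]{Th}. All monomials $a^iz^j$ of $\Lambda_D$ satisfy $|i|+j\leq c$. On each of the two lines $\pm i+j=c$, the coefficients are those of a product $T_G(0,t)\,T_{G'}(t,0)$ of specializations of Tutte polynomials of graphs, and both products are non-zero if $D$ is adequate. A non-zero specialization of this kind is monic. So each of the two lines carries a monomial with an odd coefficient.

Let $R_k$ be the HOMFLY polynomial of $\partial A(D,k)$. The second result is Rudolph's congruence~\cite{Ru}:
\[ \delta R_0-1\equiv\bigl((v^2+v^{-2})z^{-2}+1\bigr)\,\Lambda_D(v^{-2},z^2)\pmod 2 . \]
Modulo $2$, the two factors on the right have degree $0$ and $2c$, respectively. Hence $\deg(\delta R_0-1)\geq2c$. Smoothing a crossing in a twist of the annulus yields the unknot, so~\eqref{eq:skein} gives $R_k=v^2R_{k-1}+vz$. Equivalently,
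\[ \delta R_k-1=v^{2k}(\delta R_0-1). \]
It follows that $\deg R_k\geq2c+2k$ for $k\geq0$.

Switching a crossing in the clasp of $\partial W(D,k,\varepsilon)$ yields the unknot, and smoothing it yields $\partial A(D,k)$. The HOMFLY polynomial of the Whitehead double is therefore
\begin{equation}\label{eq:clasp}
v^2+vzR_k\quad\text{if }\varepsilon=1,\qquad\qquad v^{-2}-v^{-1}zR_k\quad\text{if }\varepsilon=-1 .
\end{equation}
For $k\geq0$ and $\varepsilon=1$, its degree is at least $2(c+k+1)$. Together with~\eqref{eq:Wupper} and the inequality of the theorem, this settles that case. The case $k\leq0$, $\varepsilon=-1$ follows by taking mirror images.
\end{proof}

The argument for the first family also gives an estimate that needs no condition on matchings.

\begin{proposition}\label{prop:nu}
Let $D$ be a connected, positive, special alternating diagram, whose Seifert graph $\Gamma$ has colour classes with $s_1$ and $s_2$ elements. Then
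\[ c(D)-\nu(\Gamma)\leq c(\Sigma_D)\leq c(D)-\max(s_1,s_2). \]
The lower bound holds for every Seifert surface of the link of $D$.
\end{proposition}

\begin{proof}
Combine~\eqref{eq:nu} with Theorem~\ref{thm:homfly} and~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $\Sigma$ be in regular position with $n$ band crossings. After an isotopy, $\Sigma$ lies in the horizontal plane, except for the $n$ upper squares, which arch above it. Let $Z$ be the planar surface obtained by removing these squares, and put $b=b_1(Z)$. Then
\[ b_0(Z)-b=\chi(Z)=1-2g(\Sigma)+n. \]
Push the $b$ inner boundary curves of $Z$ slightly into $Z$. They form a basis of $H_1(Z)$, and they bound disjoint discs below the plane, whose interiors avoid $\Sigma$. Since $\Sigma$ arises from $Z$ by attaching 1-handles, these curves are linearly independent in $H_1(\Sigma)$. Compressing along all of them thus leaves $\Sigma$ connected, and gives a Seifert surface for $K$ of genus $g(\Sigma)-b$. Hence
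\[ 2g(K)\leq2g(\Sigma)-2b=n+1-b_0(Z)-b\leq n . \]

Suppose now that $n=2g(K)$. Then $Z$ is a disc. By symmetry, removing the lower squares from $\Sigma$ also leaves a disc. So $\pi_1(\Sigma)$ is free, and a loop is determined by the word that records its passages through the lower squares. On the other hand, $\Sigma$ consists of the planar disc $Z$ and $n$ arches with disjoint projections. So $\pi_1(S^3\setminus\Sigma)$ is freely generated by the meridians of the arches. A loop pushed to the upper side of $\Sigma$ picks up the meridian of an arch precisely when it runs through the lower square beneath it. Therefore the upward push-off
\[ \pi_1(\Sigma)\longrightarrow\pi_1(S^3\setminus\Sigma) \]
is an isomorphism. By symmetry, so is the downward push-off. By Stallings' theorem~\cite{St}, $\Sigma$ is a fibre surface.

Conversely, let $K$ be a fibred knot with a homogeneous diagram $D$ that has $s$ Seifert circles. Cromwell showed that $\Sigma_D$ has minimal genus, and that the Seifert graph of $D$ becomes a tree upon identifying parallel edges~\cite[Theorems~3, 5 and their corollaries]{Cr}. So $\Sigma_D$ is the fibre surface of $K$, and Lemma~\ref{lem:flat}(2) gives $c(\Sigma_D)\leq c(D)-s+1=2g(K)$.
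\end{proof}

\begin{remark}
The Jones polynomial of a link $L$ with $\mu$ components is $V_L(t)=P_L(t,t^{1/2}-t^{-1/2})$, and all monomials of $P_L$ satisfy $j\geq1-\mu$. Theorem~\ref{thm:homfly} thus gives $\deg V_L\leq2c(\Sigma)+\frac12(\mu-1)$. This is~\cite[Theorem~2]{BJV}.
\end{remark}

\section{The crossing number of surfaces of alternating knots}

Our results provide many diagrams for which the lower bound in Proposition~\ref{prop:nu} is attained. This leads to the following question, which we cannot answer.

\begin{question}\label{q:all}
Does $c(\Sigma_D)=c(D)-\nu(\Gamma)$ hold for all positive special alternating diagrams? If not, how large can the difference be?
\end{question}

We first give two families for which the answer is positive. We then settle all small knots, and finally return to the limits of the method.

\begin{example}\label{ex:ears}
Let $\Gamma$ be built from a single edge by repeatedly adding a path of odd length between two vertices of different colours. Then every edge of $\Gamma$ lies in a perfect matching~\cite[Section~4.1]{LP}. Plumbing an annulus with $a$ full twists across an edge adds a path of length $2a-1$ between the ends of that edge. A positive two-bridge knot $K$ bounds a linear plumbing $\Sigma$ of this kind, with $a_1,\dots,a_{2g}\geq1$ full twists. Its Seifert graph has $1+\sum(2a_i-1)$ edges, so Theorem~\ref{thm:homfly} gives
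\[ c(\Sigma)=a_1+\dots+a_{2g}. \]
No Seifert surface for $K$ has fewer band crossings. In the same way, the standard surface of a positive pretzel knot with odd parameters attains the upper bound in~\eqref{eq:gap}.
\end{example}

\begin{example}
Let $\Gamma$ be obtained from a connected plane graph $G$ without bridges or loops by subdividing each of its $m$ edges once. Orient $G$ so that every edge lies on a directed cycle. Summing such cycles gives a circulation $\varphi$, which we scale so that $0<\varphi<1$ on all edges. Give the initial half of an edge $e$ the weight $\varphi(e)$, and the terminal half the weight $1-\varphi(e)$. The weights at a new vertex sum to $1$, and those at an old vertex sum to its in-degree. So $\nu(\Gamma)\leq m$. As the new vertices form a colour class, Proposition~\ref{prop:nu} gives $c(\Sigma_D)=m$.
\end{example}

The table in~\cite[Appendix~A]{BJV} lists bounds on $c(\Sigma)$ for the minimal genus diagram surfaces of the 32 prime alternating knots with at most eight crossings. It leaves 22 of the values undetermined. For all but two of them, Theorem~\ref{thm:genus} suffices. The remaining two need the following observation.

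\begin{lemma}\label{lem:det}
Let $\Sigma$ be a genus one Seifert surface of a knot, with Seifert matrix $M$. If $c(\Sigma)\leq3$, then $|\det M|\leq2$.
\end{lemma}

\begin{proof}
Let $x_i,y_i\in H^1(\Sigma)$ count, with signs, the passages of a curve through the upper and the lower square of the $i$-th band crossing. Orient the two bands so that they cross positively. Counting the points where a curve $\alpha$ passes over the upward push-off of a curve $\gamma$, we find
\[ \lk(\alpha,\gamma^+)=\sum_i x_i(\alpha)\,y_i(\gamma). \]
The classes $x_i,y_i$ are dual to disjoint arcs in a punctured torus. Up to sign, at most three non-zero classes occur among them, and any two of these form a basis. By the Cauchy--Binet formula,
\[ \det M=\sum_{i<j}(x_i\wedge x_j)(y_i\wedge y_j), \]
where each of the at most three summands is $0$ or $\pm1$.

Suppose that $|\det M|=3$, so that there are three equal, non-zero summands. Changing the signs of some pairs $(x_i,y_i)$, we arrange $x_1+x_2+x_3=0$. Then $x_1\wedge x_2=x_2\wedge x_3=x_3\wedge x_1$. The same equations follow for the $y_i$, and hence $y_1+y_2+y_3=0$. So $(y_1,y_2,y_3)$ is a permutation of $(x_1,x_2,x_3)$, up to a common sign. This implies $\sum x_i\wedge y_i\in\{0,\pm3\}$, which contradicts the unimodularity of $M-M^{\top}$.
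\end{proof}

\begin{proposition}
The surfaces in the table of~\cite{BJV} have the following crossing numbers.
\[
\begin{array}{c|l}
c(\Sigma)&\text{knots}\\\hline
2&3_1,\ 4_1\\
3&5_2,\ 6_1\\
4&5_1,\ 6_2,\ 6_3,\ 7_2,\ 7_4,\ 7_6,\ 7_7,\ 8_1,\ 8_3,\ 8_{12}\\
5&7_3,\ 7_5,\ 8_4,\ 8_6,\ 8_8,\ 8_{11},\ 8_{13},\ 8_{14},\ 8_{15}\\
6&7_1,\ 8_2,\ 8_5,\ 8_7,\ 8_9,\ 8_{10},\ 8_{16},\ 8_{17},\ 8_{18}
\end{array}
\]
\end{proposition}

\begin{proof}
For the fibred knots, the value is $2g$ by Theorem~\ref{thm:genus}. The knots that are not fibred are those in the second and the fourth row, together with $7_2$, $7_4$, $8_1$ and $8_3$. For them, the stated values are the upper bounds of~\cite{BJV}. In the second and the fourth row, these equal $2g+1$, so they are sharp by Theorem~\ref{thm:genus}. The knots $7_2$, $7_4$, $8_1$ and $8_3$ have genus one and $|\det M|=3,4,3,4$, respectively. For them, Lemma~\ref{lem:det} applies.
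\end{proof}

\begin{remark}
There are two places where our bounds do not meet. The first concerns Question~\ref{q:all}. Take two copies of the complete bipartite graph $K_{2,m}$ with opposite colourings, and join their vertices of degree $m$ in pairs by two edges. Each colour class of the resulting plane graph $\Gamma$ has $m+2$ elements. However, $\nu(\Gamma)\geq2m$, because the $2m$ vertices of degree two are pairwise non-adjacent. So the two bounds in Proposition~\ref{prop:nu} can be arbitrarily far apart.

The second concerns twists of opposite signs. If $\varepsilon k<0$, then~\eqref{eq:Wupper} and~\eqref{eq:clasp} only give
\[ \crn(K)+|k|\leq c\bigl(W(D,k,\varepsilon)\bigr)\leq\crn(K)+|k|+1 . \]
We do not know which value is correct. The analogous surface with a trivial companion and $|k|=2$ has boundary $6_1$. It satisfies $c(\Sigma)=3$, whereas $\frac12\|P\|=2$. This suggests that alternating knots with crossings of both signs call for a further invariant.
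\end{remark}

\end{document}
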